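\documentclass[reqno,a4paper,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Hirzebruch Functional Equation:\\ Classification by Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the series $f(z) = z + \ldots$ with complex coefficients for which
\[
\sum_{i=1}^{n} \prod_{j \ne i} \frac{1}{f(z_j - z_i)}
\]
is a constant. Bunkova classified them for $n = 5$ and $n = 6$ by computations in polynomial ideals. We give a short proof that uses only elementary complex analysis and is the same for every $n \geqslant 3$. A solution converges and extends meromorphically to $\mathbb{C}$, the poles of $1/f$ form a group, and Liouville's theorem identifies the function.

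\begin{thm*}
For $n \geqslant 3$, every series solution corresponds either to the Todd function or to the elliptic function of some level $N \geqslant 2$ that divides $n$.
\end{thm*}

The cases $n = 5, 6$ are Bunkova's theorems. We also prove her conjecture that all solutions with $n \geqslant 3$ satisfy the differential equation of the Krichever genus.
\end{abstract}

\maketitle

\section{Introduction}

A complex Hirzebruch genus with values in $\mathbb{C}$ is given by a series $f(z) = z + \ldots \in \mathbb{C}[[z]]$. Fiber multiplicativity of this genus for the fiber $\mathbb{C}P^{n-1}$ is expressed by the \emph{Hirzebruch functional equation}
\begin{equation} \label{Hfe}
\sum_{i=1}^{n} \prod_{j \ne i} \frac{1}{f(z_j - z_i)} = c, \qquad c \in \mathbb{C}
\end{equation}
(see \cite[Chapter 4]{HBJ} and \cite[Chapter 9]{BP}). We call $f$ a \emph{series solution} if \eqref{Hfe} holds in the field of fractions of $\mathbb{C}[[z_1, \ldots, z_n]]$. No convergence is assumed.

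For $n = 2$ the equation only says that the even part of $1/f$ is constant. The solutions for $n = 3$ were found by Buchstaber and E.~Netay \cite{BN3}, and for $n = 4$ by Buchstaber and I.~Netay \cite{BN4}. Bunkova \cite{Bun} settled $n = 5$ and $n = 6$. For arbitrary $n$, I.~Netay \cite{Net} found the solutions under the assumption that $f$ determines a Krichever genus \cite{Kr}. Conjecture 5.5 of \cite{Bun} says that this assumption, written as a differential equation, always holds for $n \geqslant 3$. We know of no other proof for $n = 5, 6$ and of no earlier classification for $n \geqslant 7$.

The proof in \cite{Bun} relies on the theorem of \cite{BB} that a solution is determined by $n$ coefficients. For each $n$ separately, it expands \eqref{Hfe} to order as high as $8$ and analyzes the resulting polynomial ideals. Here we prove the same theorems without this machinery, and for all $n \geqslant 3$ at once. The main observation is that any pole $\omega$ of $h = 1/f$ has to cancel between two summands of \eqref{Hfe}, and this forces $h(z + \omega)/h(z)$ to be constant. No result of the papers cited above is used in the proofs. The explicit equations for the parameters of levels $5$ and $6$, also obtained in \cite{Bun}, are not needed, and we do not derive them.

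The plan is the following. Section \ref{S2} lists the known solutions. In Sections \ref{S3} and \ref{S4} we show that a series solution is the expansion of a function meromorphic in $\mathbb{C}$. Section \ref{S5} describes the poles of $h$ and bounds $h$ between them. In Section \ref{S6} we conclude that the list is complete. In Section \ref{S7} we pass to the terminology of \cite{Bun} and obtain its main theorems and its conjecture.

Several ideas come from elsewhere. Reading \eqref{Hfe} as a sum of residues is standard, see \cite{HBJ, BN4}. For a reduction to differential equations in $h(z)$ and $h(-z)$ when $n = 3$, compare \cite{BN3}. That the multiplier of a given quasi-period is an $n$th root of unity is shown in \cite{Net} and \cite[Lemma 7.2]{Bun}. The overall scheme (continue a local solution, show that its poles form a group, and distinguish cases by the rank) is that of Belavin and Drinfeld \cite{BD} for the classical Yang--Baxter equation. The method of majorants and continuation by a duplication formula are classical. The choice of an extremal point in Lemma \ref{Lbound} is familiar from proofs of Bloch's theorem and of Zalcman's lemma \cite{Z}.

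\section{Known solutions} \label{S2}

Throughout, $I^2 = -1$ and
\[
h(z) = \frac{1}{f(z)} = \frac{Q(z)}{z}, \qquad Q(z) = \sum_{k \geqslant 0} q_k z^k, \qquad q_0 = 1.
\]

\begin{dfn}[{\cite[Appendix III]{HBJ}, \cite[Definition 2.2]{Bun}}]
Let $f(z) = z + \ldots$ be meromorphic in $\mathbb{C}$ and let $L$ be a lattice. Suppose that $f^N$ is elliptic with respect to $L$ with divisor $N \cdot 0 - N \cdot \rho$ for some $\rho$, and that $N$ is the least such positive integer. Then $f$ is called an \emph{elliptic function of level $N$}.
\end{dfn}

We will recognize these functions by the property
\begin{equation} \label{per}
h(z + \omega) = \varepsilon(\omega) h(z), \qquad \omega \in L,
\end{equation}
where $\varepsilon \colon L \to \mathbb{C}^*$ is a character. An elliptic function of level $N$ has this property with $\varepsilon^N = 1$, since $(h(z+\omega)/h(z))^N = 1$. In the other direction we have:

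\begin{lem} \label{Llevel}
Let $h$ be meromorphic in $\mathbb{C}$, with $h(z) = 1/z + O(1)$ at zero. Suppose that its poles form a lattice $L$ and that \eqref{per} holds with a character of order $N$. Then $N \geqslant 2$ and $f = 1/h$ is an elliptic function of level $N$.
\end{lem}

\begin{proof}
An elliptic function cannot have a single simple pole modulo $L$, so $N \geqslant 2$. The function $h'/h$ is elliptic, so its residues add up to zero. Hence $h$ has exactly one zero $\rho$ modulo $L$, and this zero is simple. Thus $f^N$ is elliptic with divisor $N \cdot 0 - N \cdot \rho$, and no smaller positive power of $f$ is $L$-periodic.
\end{proof}

Consider the four families in Table \ref{tab}. There $\eta \ne 0$, and in family (C)
\begin{equation} \label{alpha}
\alpha = (1 - 2k/N)\, \eta, \qquad 0 < k < N, \qquad \gcd(k, N) = 1.
\end{equation}

\begin{table}[ht]
\caption{Solutions of \eqref{Hfe}. In (C) and (D) we require $N \geqslant 2$ and $N \mid n$.} \label{tab}
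\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & $f(z)$ & poles $L$ of $h$ & $c$ \\
\hline\hline
(A) & $z/(1 + q_1 z)$ & $\{0\}$ & $n q_1^{n-1}$ \\
\hline
(B) & $1/(q_1 + \eta \coth \eta z)$ & $(\pi I/\eta) \mathbb{Z}$ & $\bigl((q_1 + \eta)^n - (q_1 - \eta)^n\bigr)/(2\eta)$ \\
\hline
(C) & $e^{\alpha z} \sinh(\eta z)/\eta$ & $(\pi I/\eta) \mathbb{Z}$ & $0$ \\
\hline
(D) & elliptic of level $N$ & a lattice & $0$ \\
\hline
\end{tabular}
\end{table}

Family (B) is the \emph{Todd function} $(e^{az} - e^{bz})/(a e^{bz} - b e^{az})$ with $a = \eta - q_1$, $b = -\eta - q_1$. In family (C) we have
\begin{equation} \label{decay}
h(z + \pi I/\eta) = e^{2\pi I k/N} h(z), \qquad h(z) = O\bigl(e^{-\gamma |\R(\eta z)|}\bigr) \quad \text{for } |\R(\eta z)| \geqslant 1,
\end{equation}
where $\gamma = 1 - |1 - 2k/N| > 0$. The following fact is well known (see \cite{HBJ, Kr, Net, Bun}).

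\begin{thm} \label{Tknown}
The functions of Table \ref{tab} satisfy \eqref{Hfe} with the indicated $c$.
\end{thm}

\begin{proof}
In each case $F(w) = \prod_{j=1}^n h(z_j + w)$ is $L$-periodic, and the left hand side of \eqref{Hfe} is the sum of its residues on $\mathbb{C}/L$. In case (A) this sum is the coefficient of $1/w$ at infinity. In cases (B) and (C), integration over a long rectangle gives $(F_+ - F_-)/(2\eta)$, where $F_\pm$ are the limits of $F$ as $\R(\eta w) \to \pm\infty$. These limits are $(q_1 \pm \eta)^n$ in case (B) and $0$ in case (C). In case (D) the sum is zero because $F$ is elliptic.
\end{proof}

\section{Convergence of series solutions} \label{S3}

From now on $n \geqslant 3$ and $f$ is an arbitrary series solution of \eqref{Hfe}. Put
\[
m = n - 1 \geqslant 2, \qquad Q(z)^m = \sum_{k \geqslant 0} p_k z^k.
\]
Letting $m$ of the variables coincide gives a differential equation.

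\begin{lem} \label{Lode}
We have
\begin{equation} \label{ode}
h(-z)^m + \sum_{k=0}^{m-1} p_{m-1-k} \frac{h^{(k)}(z)}{k!} = c.
\end{equation}
\end{lem}

\begin{proof}
For any series $Q$ with $q_0 = 1$, let $S(z_1, \ldots, z_n)$ and $D(z)$ be the left hand sides of \eqref{Hfe} and \eqref{ode}. It suffices to show that $S$ is a power series and $S(0, \ldots, 0, z) = D(z)$. The homogeneous parts of degree $d$ of $S$ and $D$ involve only $q_1, \ldots, q_{d+m}$, so we may check this for a polynomial $Q$. Then for distinct $z_j$ in the unit disc
\[
S(z_1, \ldots, z_n) = \frac{1}{2\pi I} \oint_{|w| = 1} \prod_{j=1}^n h(z_j + w)\, dw.
\]
The integral is holomorphic in the whole polydisc. Its value at $(0, \ldots, 0, z)$, $z \ne 0$, is the sum of the residues of $h(w)^m h(z + w)$ at $w = -z$ and $w = 0$, which is $D(z)$.
\end{proof}

\begin{lem} \label{Lconv}
The series $Q$ has a positive radius of convergence.
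\end{lem}

\begin{proof}
For $l > m$ the coefficient of $z^{l-m}$ in \eqref{ode} gives
\[
(-1)^{l-m} (m q_l + p_l^*) + \sum_{s=0}^{m-1} \binom{l-s-1}{m-s-1} p_s\, q_{l-s} = 0,
\]
where $p_l^* = p_l - m q_l$ is the coefficient of $z^l$ in $(\sum_{k<l} q_k z^k)^m$. The factor $\binom{l-1}{m-1} \pm m$ at $q_l$ grows like $l^{m-1}$, while the factors at $q_{l-1}, \ldots, q_{l-m+1}$ and $p_l^*$ are $O(l^{m-2})$. Fix $\delta$ by $\delta (2m + 2^m) = 1/2$. Then there is $l_0 \geqslant m$ such that
\[
|q_l| \leqslant \delta \bigl(|q_{l-1}| + \ldots + |q_{l-m+1}| + |p_l^*|\bigr) \qquad \text{for } l > l_0.
\]
Put $\sigma_l = \sum_{k=0}^{l} |q_k| r^k$, with $r \in (0,1)$ so small that $\sigma_{l_0} \leqslant 3/2$. Multiplying the inequalities by the corresponding powers of $r$ and adding them, we get
\[
\sigma_l \leqslant 3/2 + \delta (m \sigma_{l-1} + \sigma_{l-1}^m) \qquad \text{for } l > l_0.
\]
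By induction $\sigma_l \leqslant 2$ for all $l$.
\end{proof}

\section{Meromorphic continuation} \label{S4}

\begin{lem} \label{Lcont}
The function $h$ extends meromorphically to $\mathbb{C}$.
\end{lem}

\begin{proof}
Take $r > 0$ such that $Q$ is holomorphic and has no zeros for $|z| < 4r$. Choose $t = (t_3, \ldots, t_n)$ and $u = (u_3, \ldots, u_n)$ whose $2(n-2)$ entries are distinct points of $(0, r)$. For $|x| < r$, equation \eqref{Hfe} at the point $(-x, x, t_3, \ldots, t_n)$ reads
\[
A_t(x)\, h(2x) + A_t(-x)\, h(-2x) = B_t(x), \qquad A_t(x) = \prod_{j=3}^n h(t_j + x),
\]
where $B_t(x)$ is a polynomial with constant coefficients in the functions $h(\pm x - t_j)$. Together with the same equation for $u$, this is a linear system for $h(2x)$ and $h(-2x)$. Its solution is
\begin{equation} \label{dup}
h(2x) = \frac{B_t(x) A_u(-x) - B_u(x) A_t(-x)}{A_t(x) A_u(-x) - A_u(x) A_t(-x)}.
\end{equation}
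The denominator is not identically zero: at $x = -t_3$ the function $A_t(x)$ has a pole, while $A_u(-x)$, $A_u(x)$, $A_t(-x)$ are finite and nonzero.

Suppose that $h$ is meromorphic for $|z| < R$, where $R \geqslant 4r$. Then the right hand side of \eqref{dup} is meromorphic for $|x| < R - r$. So it continues $h$ to the disc of radius $2(R - r) \geqslant 3R/2$. Starting from $R = 4r$ and repeating this step, we exhaust $\mathbb{C}$.
\end{proof}

By the identity theorem, \eqref{Hfe} and \eqref{ode} now hold as identities of meromorphic functions on $\mathbb{C}^n$ and $\mathbb{C}$.

\section{Group of poles} \label{S5}

Let $L$ be the set of poles of $h$.

\begin{lem} \label{Lpoles}
The set $L$ is a discrete subgroup of $\mathbb{C}$, and \eqref{per} holds with a character $\varepsilon$ whose order $N$ divides $n$.
\end{lem}

\begin{proof}
Let $\omega \in L$. Take $(z_3, \ldots, z_n)$ in the dense open set where the values $h(\pm z_j)$, $h(\pm(z_j - \omega))$ and $h(z_j - z_i)$, $i \ne j$, are finite and nonzero. Put $z_1 = 0$ and $z_2 = \omega + s$ in \eqref{Hfe}. As $s \to 0$, the summands with $i \geqslant 3$ stay bounded, so
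\[
h(\omega + s) \prod_{j=3}^n h(z_j) + h(-\omega - s) \prod_{j=3}^n h(z_j - \omega - s) = O(1).
\]
Dividing by $h(\omega + s)$, which tends to infinity, we get
\begin{equation} \label{key}
\prod_{j=3}^n \frac{h(z_j)}{h(z_j - \omega)} = - \lim_{s \to 0} \frac{h(-\omega - s)}{h(\omega + s)}.
\end{equation}
The right hand side does not depend on $z_3$. Hence $h(z + \omega)/h(z)$ is a nonzero constant $\varepsilon(\omega)$.

Conversely, any $\omega \in \mathbb{C}$ for which this ratio is a nonzero constant is a pole of $h$, because $0$ is. Therefore $L$ is a group and $\varepsilon$ is a character. As a set of poles, $L$ is discrete. Finally, $h(-s)/h(s) \to -1$, so \eqref{key} becomes $\varepsilon(\omega)^{n-2} = \varepsilon(\omega)^{-2}$.
\end{proof}

We say that a meromorphic function is \emph{bounded off $L$} if for every $r > 0$ it is bounded on the set $\dist(z, L) > r$. Such functions form an algebra. It is closed under $z \mapsto -z$ and, by Cauchy's inequalities, under differentiation. \emph{An entire function bounded off $L$ is constant.} Indeed, the maximum principle bounds it on the discs of a fixed small radius around the points of $L$, and Liouville's theorem applies.

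\begin{lem} \label{Lbound}
The function $h$ is bounded off $L$.
\end{lem}

\begin{proof}
Let $0 < r \leqslant 1$ and $\dist(z, L) > r$. Since $L = -L$, the function $H(w) = \max(|h(w)|, |h(-w)|)$ is continuous on the disc $|w - z| \leqslant r$. Let $M > 0$ be the maximum of $(r - |w - z|) H(w)$ on this disc, attained at $w_0$, and put $d = r - |w_0 - z| \in (0, 1]$. Then $H(w_0) = M/d$, and $H(w) \leqslant 2M/d$ for $|w - w_0| \leqslant d/2$. By Cauchy's inequalities,
\[
|h^{(k)}(\pm w_0)|/k! \leqslant M (2/d)^{k+1} \leqslant M (2/d)^m, \qquad 0 \leqslant k \leqslant m-1.
\]
We use \eqref{ode} at $w_0$ and at $-w_0$ to estimate $H(w_0)^m$, and multiply by $d^m$. This gives
\[
M^m \leqslant |c| + 2^m \bigl(|p_0| + \ldots + |p_{m-1}|\bigr) M.
\]
As $m \geqslant 2$, it follows that $M \leqslant C$ for a constant $C$ independent of $z$. Hence $|h(z)| \leqslant M/r \leqslant C/r$.
\end{proof}

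\section{Classification for $n \geqslant 3$} \label{S6}

\begin{thm} \label{Tclass}
For $n \geqslant 3$, the series solutions of \eqref{Hfe} are exactly the expansions at zero of the functions of Table \ref{tab}. In particular, these functions are all the meromorphic solutions with $f(0) = 0$, $f'(0) = 1$.
\end{thm}

\begin{proof}
One direction is Theorem \ref{Tknown}. Let $f$ be a series solution, and take $L$, $\varepsilon$ and $N \mid n$ from Lemma \ref{Lpoles}. By \eqref{per}, the pole of $h$ at $\omega \in L$ is simple with residue $\varepsilon(\omega)$. A discrete subgroup of $\mathbb{C}$ is zero, infinite cyclic, or a lattice, so there are four cases.
\begin{enumerate}
\item Case $L = \{0\}$. The function $h(z) - 1/z$ is entire, and it is bounded off $L$ by Lemma \ref{Lbound}. So it is constant, and we get (A).

\item Case $L = (\pi I/\eta)\mathbb{Z}$, $N = 1$. The same argument applies to $h(z) - \eta \coth \eta z$, and we get (B).

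\item Case $L = (\pi I/\eta)\mathbb{Z}$, $N \geqslant 2$. Write $\varepsilon(\pi I/\eta) = e^{2\pi I k/N}$ with $0 < k < N$ and $\gcd(k, N) = 1$. Put $h_0(z) = \eta e^{-\alpha z}/\sinh \eta z$ with $\alpha$ from \eqref{alpha}. By \eqref{decay}, $h_0$ is bounded off $L$ and has the same poles and principal parts as $h$. So $h - h_0$ is constant. The shift by $\pi I/\eta$ multiplies this constant by $e^{2\pi I k/N} \ne 1$. Thus $h = h_0$, and we get (C).

\item Case $L$ is a lattice. Lemma \ref{Llevel} gives (D). \qedhere
\end{enumerate}
\end{proof}

\section{Series corresponding to Todd and elliptic functions} \label{S7}

The theorems of \cite{Bun} are stated by means of the differential equation of the Krichever genus (see \cite{Ell4})
\begin{equation} \label{feq}
f f''' - 3 f' f'' = 6 q_1 (f')^2 + 12 q_2 f f' + 12 q_3 f^2.
\end{equation}
Write $q(f) = (q_1, q_2, q_3, q_4) \in \mathbb{C}^4$. Let $M_0 = \{q_3 = 0,\ 5 q_4 = -q_2^2\}$. For $N \geqslant 2$ let $M_N$ be the Zariski closure of the set of points $q(f)$, where $f$ runs over the elliptic functions of level $N$.

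\begin{dfn}[{\cite[Definitions 6.2 and 7.5]{Bun}}]
A series $f$ satisfying \eqref{feq} \emph{corresponds to the Todd function} if $q(f) \in M_0$. It \emph{corresponds to the elliptic function of level $N$} if $q(f) \in M_N$.
\end{dfn}

The next statement is Conjecture 5.5 of \cite{Bun}. The functions of Table \ref{tab} are known to satisfy \eqref{feq}, see \cite{Ell4, Bun}. We give a direct argument to keep the paper self-contained.

\begin{cor} \label{Cfeq}
For $n \geqslant 3$, every series solution of \eqref{Hfe} satisfies \eqref{feq}.
\end{cor}

\begin{proof}
After multiplication by $h^4$, equation \eqref{feq} becomes $E = 0$, where
\[
E = h h''' - 3 h' h'' + 6 q_1 (h')^2 - 12 q_2 h h' + 12 q_3 h^2.
\]
Modulo functions holomorphic at zero,
\begin{align*}
h h''' - 3 h' h'' &\equiv -6 q_1 z^{-4} - 12 q_2 z^{-3} - 12 q_3 z^{-2}, & h h' &\equiv -z^{-3} - q_1 z^{-2}, \\
(h')^2 &\equiv z^{-4} - 2 q_2 z^{-2} - 4 q_3 z^{-1}, & h^2 &\equiv z^{-2} + 2 q_1 z^{-1}.
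\end{align*}
So $E$ is holomorphic at zero. Since $E(z + \omega) = \varepsilon(\omega)^2 E(z)$ for $\omega \in L$, it is entire. It is bounded off $L$ by Lemma \ref{Lbound}, and hence constant. We check that the constant is zero.

If $N \geqslant 3$, this follows from $\varepsilon^2 \ne 1$. If $N = 2$, then $h(z) + h(-z)$ is holomorphic at zero and transforms by $\varepsilon \ne 1$, so by the same reasoning it vanishes. Then $h$ is odd, $q_1 = q_3 = 0$, and the constant $E$ is an odd function. If $N = 1$, then $h - q_1$ is $1/z$ or $\eta \coth \eta z$ by the proof of Theorem \ref{Tclass}. Then $q_3 = 0$, and along a suitable ray $h$ is bounded while $h', h'', h'''$ tend to zero. So $E$ tends to zero along this ray.
\end{proof}

\begin{thm} \label{Tmain}
For $n \geqslant 3$, every series solution of \eqref{Hfe} corresponds either to the Todd function or to the elliptic function of some level $N \geqslant 2$ that divides $n$.
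\end{thm}

\begin{proof}
By Theorem \ref{Tclass} and Corollary \ref{Cfeq}, it remains to locate $q(f)$ for the functions of Table \ref{tab}. In cases (A) and (B) we have $q(f) = (q_1, \eta^2/3, 0, -\eta^4/45) \in M_0$, with $\eta = 0$ for (A). In case (D) we have $q(f) \in M_N$ by definition.

In case (C) take a real $T > 0$ and put
\[
h_T(z) = \sum_{l \in \mathbb{Z}} h(z + lT/\eta).
\]
By \eqref{decay} the sum converges to a meromorphic function. Its poles form the lattice $\langle \pi I/\eta,\, T/\eta \rangle$, and $h_T(z) = 1/z + O(1)$ at zero. The shifts by the two generators multiply $h_T$ by $e^{2\pi I k/N}$ and by $1$. By Lemma \ref{Llevel}, $1/h_T$ is an elliptic function of level $N$. Again by \eqref{decay}, $h_T - h \to 0$ uniformly on the disc $|\eta z| \leqslant 1$ as $T \to \infty$. Hence $q(1/h_T) \to q(f)$. The algebraic set $M_N$ is closed in the usual topology, so $q(f) \in M_N$.
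\end{proof}

Taking $n = 5$ and $n = 6$, we obtain the main results of \cite{Bun}.

\begin{cor}[{\cite[Theorems 10.2 and 11.3]{Bun}}]
Let $f$ be a series solution of \eqref{Hfe} that does not correspond to the Todd function. If $n = 5$, then $f$ corresponds to the elliptic function of level $5$. If $n = 6$, then $f$ corresponds to the elliptic function of level $2$, $3$ or $6$.
\end{cor}

\end{document}
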